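\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\glct}{glct}

\title{The Noether lines of algebraic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

For a projective $3$-fold $X$ of general type, put
$$\Delta(X)=\vol(X)-\frac43p_g(X)+\frac{10}3.$$
J.~A.~Chen, M.~Chen and C.~Jiang \cite{CCJ,Add} proved the Noether inequality $\Delta(X)\ge0$ for $p_g\le 4$ and for $p_g\ge 11$, and M.~Chen, Hu and Jiang \cite{CHJ} settled the remaining cases. Hu and Zhang \cite{HZ} showed that for $p_g\ge11$ the three smallest values of $\Delta$ are $0,\frac16,\frac13$; these define the first three \emph{Noether lines}. Coughlan, Hu, Pignatelli and Zhang \cite{CHPZ} classified the $3$-folds of smallest volume for each $p_g\ge5$, and their results account for all $3$-folds with $p_g\ge 11$ and $\Delta<\frac12$.

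Here we determine the four smallest volumes for every $p_g\ge11$, and we prove that the set of all Noether lines is discrete.

\begin{thm}\label{main}
Let $p\ge 11$ be an integer. The values $\Delta(X)\le1$ taken by projective $3$-folds of general type with $p_g(X)=p$ are exactly
$$
\begin{array}{ll}
\frac13,\ \frac23,\ \frac56,\ 1&\quad\text{if }p\equiv0\pmod 3,\\[4pt]
0,\ \frac12,\ \frac56,\ 1&\quad\text{if }p\equiv1\pmod 3,\\[4pt]
\frac16,\ \frac23,\ \frac{11}{12},\ 1&\quad\text{if }p\equiv2\pmod 3.
\end{array}
$$
If moreover $\Delta(X)<\frac23$, then $X$ is birational to a simple fibration in $(1,2)$-surfaces over $\bP^1$.
\end{thm}

Thus the first eight Noether lines are $\Delta=0,\frac16,\frac13,\frac12,\frac23,\frac56,\frac{11}{12},1$. The bound $p\ge11$ is optimal, since there is a $3$-fold with $p_g=10$ and $\Delta=\frac1{30}$ \cite[Table 10]{CJL}. The last assertion gives the optimal constant in the birational form of a conjecture of Coughlan and Pignatelli \cite{CP}. It was proved in \cite{CHPZ} with $\frac12$ in place of $\frac23$, and examples of index three in that paper show that it fails for $\Delta=\frac23$.

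\begin{thm}\label{discrete}
There is a positive integer $I$ such that $IK_X$ is Cartier for every minimal projective $3$-fold $X$ of general type with $K_X^3<2p_g(X)-6$. Consequently, for each real number $c$, the function $\Delta$ takes only finitely many values $\le c$ on the class of all projective $3$-folds of general type.
\end{thm}

So there is an $n$-th Noether inequality for every $n$; the case $n=2$ was \cite[Question 1.6]{CCJ}. The integer $I$ is not effective. We do not determine the lines beyond $\Delta=1$, nor the analogue of Theorem \ref{main} for $p\le 10$.

The ground field is $\bC$, and the terminology is that of \cite{KM}. A \emph{$(1,2)$-surface} is a smooth projective surface of general type with volume $1$ and $p_g=2$. It is regular, and its canonical model is a hypersurface $z^2=y^5+\cdots$ of degree $10$ in $\bP(1,1,2,5)$ with coordinates $x_0,x_1,y,z$ (see \cite{CP}). The canonical pencil has one base point. This point is smooth, and $x_0,x_1$ give local coordinates there.

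By a \emph{$(1,2)$-fibration} we mean a morphism $f:Y\to\bP^1$ such that $Y$ is a projective $3$-fold with canonical singularities, $K_Y$ is $f$-ample, and the general fiber is the canonical model of a $(1,2)$-surface. We write
$$L=K_{Y/\bP^1},\quad \cR_m=f_*\cO_Y(mL),\quad e=\deg\cR_1,\quad \Delta(f)=L^3-\tfrac43e,$$
and we denote by $\Gamma$ the section traced out by the base points of the general fibers. Following \cite{CP}, $f$ is \emph{simple} if $\bigoplus\cR_m$ is locally generated by elements of degrees $1,1,2,5$ with one relation of degree $10$.

The theorems rest on three propositions.

\begin{prop}\label{gap}
Let $f:Y\to\bP^1$ be a $(1,2)$-fibration.
\begin{enumerate}
\item One has $(L\cdot\Gamma)\ge\frac13 e$ and $\Delta(f)\ge0$.
\item If $\Delta(f)<1$, then either $2L^3\in\bZ$, or $(e\bmod 3,\,\Delta(f))$ is one of $(2,\frac23)$, $(0,\frac56)$, $(1,\frac{11}{12})$.
\item If $\Delta(f)<\frac23$, then $f$ is simple.
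\end{enumerate}
\end{prop}

\begin{prop}\label{examples}
For each $p\ge11$, each of the four values in Theorem \ref{main} equals $\Delta(f)$ for a $(1,2)$-fibration with $e=p+2$ and $f_*\omega_Y$ globally generated.
\end{prop}

\begin{prop}\label{index}
For each $v>0$ there is a positive integer $I(v)$ with the following property. Let $f:Y\to B$ be a fibration of a projective $3$-fold with canonical singularities over a smooth curve. If $K_Y$ is $f$-nef and the general fiber $F$ satisfies $0<K_F^2\le v$, then $I(v)K_Y$ is Cartier.
\end{prop}

Inequalities like those in Proposition \ref{gap}(1) already underlie \cite{CCJ,HZ}. The new parts are (2) and (3). To prove them we filter $\cR_m$ by vanishing along $\Gamma$, as in the theory of Okounkov bodies, and compare the result with Reid's Riemann--Roch formula in the manner of J.~A.~Chen and M.~Chen \cite{CC}. The examples with half-integral volume are the known simple fibrations \cite{CP,HZ,CHPZ}. Proposition \ref{index} combines toroidalization with the extension of pluricanonical forms. Karu \cite{Karu} used these tools to bound stable limits; the difficulty here is that no ramified base change of $B$ is allowed.

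We first deduce the theorems. Let $X$ be minimal of general type with $p_g(X)\ge5$ and $K_X^3<2p_g(X)-6$. Take a resolution $\pi:W\to X$ on which the movable part $|M|$ of $|K_W|$ is free. By results of \cite{Kob,CCJ}, collected in the proof of \cite[Proposition 4.2]{CHJ}, one of the following holds:
\begin{itemize}
\item[(A)] $|K_X|$ is composed with a pencil of $(1,2)$-surfaces;
\item[(B)] $|M|$ induces a fibration in curves $C$ of genus $2$ over a surface, $M^2\equiv dC$ with $d\ge p_g(X)-2$, and $K_X^3\ge\frac43d-\frac23$.
\end{itemize}
We also use the following case of \cite[Corollary 2.3]{CCJ}. Let $F$ be a general fiber of a fibration of $W$ over a curve, and let $\zeta:F\to F_0$ be the contraction to its minimal model. If $a>0$ and $\pi^*K_X-aF$ is $\bQ$-effective, then
\begin{equation}\label{restr}
\pi^*K_X|_F-\tfrac{a}{a+1}\zeta^*K_{F_0}\quad\text{is $\bQ$-effective.}
\end{equation}

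\begin{proof}[Proof of Theorem \ref{main}]
Let $f:Y\to\bP^1$ be a $(1,2)$-fibration with $e\ge6$ and $f_*\omega_Y$ globally generated. The only horizontal curve in the base locus of $|K_Y|$ is $\Gamma$, and $(K_Y\cdot\Gamma)\ge\frac13e-2\ge0$ by Proposition \ref{gap}(1). So $K_Y$ is nef, and
$$p_g(Y)=e-2,\qquad \vol(Y)=L^3-6,\qquad \Delta(Y)=\Delta(f).$$
Hence all the listed values occur, by Proposition \ref{examples}. By Proposition \ref{gap}, it remains to show that a minimal $X$ with $p_g(X)=p\ge11$ and $\Delta(X)<1$ is birational to such a $Y$.

Note that $K_X^3<2p-6$. In Case (A), \cite[Theorem 1.2]{CHJ} gives $K_X^3\ge\frac12\lfloor\frac{27p-38}{10}\rfloor$, so $\Delta(X)\ge\frac{p+59}{60}>1$. Thus we are in Case (B), and $\Delta(X)<1$ forces $d=p-2$. The canonical image is then a rational normal scroll, possibly a cone. We may assume that its ruling induces a fibration $W\to\bP^1$, with general fiber $F$. As $d\ge9$, the divisor $M-5F$ is linearly equivalent to an effective one.

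If $F$ is not a $(1,2)$-surface, then $(\zeta^*K_{F_0}\cdot C)\ge2$ by \cite[Lemma 2.4]{CC}, since $C$ moves on $F$. Then \eqref{restr} gives
$$K_X^3\ge d(\pi^*K_X\cdot C)\ge\tfrac53(p-2),$$
contradicting $\Delta(X)<1$. So the relative canonical model $f:Y\to\bP^1$ is a $(1,2)$-fibration. Since the canonical map is not constant on $F$, the rank two bundle $f_*\omega_Y$ is generically globally generated. On $\bP^1$ this means that it is globally generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{discrete}]
Minimal $3$-folds of general type with bounded volume form a bounded family (\cite{MST}; see \cite[Remark 1.3]{CCJ}), so their Cartier indices are bounded. We may therefore assume that $p=p_g(X)$ is large.

We first find a fibration $W\to B$ over a curve such that $\pi^*K_X-aF$ is $\bQ$-effective, where $a=\lfloor p/7\rfloor$. In Case (A) take the canonical pencil. In Case (B) we may assume that $M$ is the pullback of a free and big divisor $H$ on a smooth surface $\Sigma$, with $h^0(H)=p$ and $H^2=d<\frac32p-4$. For a general $A\in|H|$ we have $h^0(H|_A)\ge p-1>\frac d2+1$, so $H|_A$ is nonspecial by Clifford's theorem. Riemann--Roch on $A$ gives
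$$(K_\Sigma\cdot H)\le d-2(p-1)<-\tfrac13d.$$
Hence the $(K_\Sigma+\frac13H)$-MMP, which contracts only $(-1)$-curves, ends with a Mori fiber space. If it ends with $\bP^2$, then $d\le64$, which is false for large $p$. So $\Sigma$ is ruled over a curve $B$ by curves of $H$-degree at most $5$. The direct image of $\cO_\Sigma(H)$ on $B$ has rank at most $6$, and therefore $h^0(M-aF)\ge p-6a>0$.

By \eqref{restr}, $2p>K_X^3\ge a(\pi^*K_X|_F)^2\ge\frac a4K_{F_0}^2$, so $K_{F_0}^2\le57$ for large $p$. These surfaces $F_0$ form a bounded family. The multiplicities of effective $\bQ$-divisors $\bQ$-linearly equivalent to $K_{F_0}$ are then bounded, so the global log canonical threshold $\glct(F_0)$ has a uniform positive lower bound.

Let $W_0\to B$ be a relative minimal model. If $K_{W_0}$ is not nef, then \cite[Lemma 3.2]{CCJ} and \cite[Proposition 2]{Add} give $B\cong\bP^1$ and $a<1/\glct(F_0)$. So $K_{W_0}$ is nef for large $p$. By Proposition \ref{index}, $I(57)K_{W_0}$ is Cartier. By the base point free theorem it descends to a Cartier divisor on the canonical model, so $I(57)K_X$ is Cartier.

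Finally, if $\Delta(X)\le c$ and $K_X^3\ge2p-6$, then $p$ and $K_X^3$ are bounded in terms of $c$. Thus the values of $\Delta$ in $[0,c]$ have bounded denominators.
\end{proof}

It remains to prove the three propositions.

\begin{proof}[Proof of Proposition \ref{gap}]
Write $\cR_1=\cO(e_0)x_0\oplus\cO(e_1)x_1$ with $e_0\ge e_1$. Put $\delta=0$ if $S^2\cR_1$ is saturated in $\cR_2$, and $\delta=\frac12$ otherwise. In the second case there are a point $o\in\bP^1$, with local parameter $t$, and a quadratic form $q$ in the local generators $x_0,x_1$, nonzero modulo $t$, such that $q/t$ is a local section of $\cR_2$. After moving the summand $\cO(e_1)$, we may assume that the coefficient of $x_0^2$ in $q$ is a unit. If $\delta=0$, let $o$ be any point.

Complete $x_0,x_1$ to generators $x_0,x_1,y,z$ of the canonical ring of the generic fiber, with $z^2$ a polynomial in $x_0,x_1,y$. The monomials $x_0^ax_1^by^c$ and $x_0^ax_1^by^cz$ form a basis of this ring. Order those of degree $m$ lexicographically by $(a+b,b)$. Let $\cR_m^{\ge U}$ and $\cR_m^{>U}$ be the saturated subsheaves generically spanned by the monomials $\ge U$ and $>U$, and set $\cL_U=\cR_m^{\ge U}/\cR_m^{>U}$. If $U$ does not involve $z$, multiplication gives a nonzero map of line bundles $\cL_U\otimes\cL_{U'}\to\cL_{UU'}$.

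Put $e_y=\deg\cL_y$. For $U=x_0^ax_1^by^c$ define
$$j(U)=\deg\cL_U-ae_0-be_1-ce_y,$$
and let $\ell_m$ be the sum of the $j(U)$ over all such $U$ of degree $m$. The function $j$ is nonnegative and satisfies $j(UU')\ge j(U)+j(U')$. Moreover $\delta=\frac12$ if and only if $\ell_2>0$, and then $j(x_0^2)\ge1$.

Let $\theta=(L\cdot\Gamma)$. For $m=2$ and $m\ge4$, the first monomial of degree $m$ involves only $y$ and $z$. Its line bundle $\cN_m$ is the image of $\cR_m$ under restriction to $\Gamma$. Hence $\deg\cN_m\le m\theta$, with equality when $m$ is sufficiently divisible. Set
$$N=3e_y-2e,\quad \epsilon=2\theta-e_y,\quad D=3\theta-e,\quad\gamma=L^3-e-\tfrac12e_y.$$
Then $N\equiv e\pmod 3$ and $0\le j(y^n)\le n\epsilon$, with $j(y^n)=n\epsilon$ for sufficiently divisible $n$. We also have
\begin{equation}\label{basic}
2D=N+3\epsilon,\qquad \Delta(f)=\tfrac16N+\gamma=\tfrac13D+\gamma-\tfrac12\epsilon .
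\end{equation}

\begin{claim}\label{volume}
Let $0\le\lambda\le\delta$ and $0\le\mu\le\epsilon$. For every monomial $U=x_0^ax_1^by^c$ of degree $m>0$,
$$\gamma\ge\lambda+\frac\mu2+\frac{j(U)-\lambda a-\mu c}{m}.$$
In particular, $\gamma\ge\delta+\frac12\epsilon$.
\end{claim}

\begin{proof}
Let $G$ be the linear function $\lambda a+\mu c$ of the exponents. By superadditivity, $j-G$ is bounded below by a constant $-C$. If $U^i$ divides $U'$, then
$$j(U')\ge G(U')-C+i\,(j(U)-G(U)).$$
Sum this over the monomials $U'$ of degree $n$ in $x_0,x_1,y$, taking $i$ maximal. There are $n^2/4+O(n)$ of them. Up to $O(n^2)$, the sum of the $G(U')$ is $(\lambda+\frac\mu2)n^3/12$, and the sum of the $i$ is $\sum_{1\le k\le n/m}(n-km)^2/4$, that is, $n^3/(12m)$. The inequality now follows from
$$\frac{n^3}6L^3+O(n^2)=\deg\cR_n\ge\frac{n^3}6\Big(e+\frac{e_y}2\Big)+\ell_n+\ell_{n-5}-O(n^2).$$
For the last assertion take $U=x_1$.
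\end{proof}

\begin{claim}\label{extension}
For $m\ge4$ one has $\deg\cN_m\ge e+(m-3)\theta+\delta$. Consequently $D\ge0$, and $D\ge1$ if $\ell_2>0$.
\end{claim}

\begin{proof}
Let $\pi:W\to Y$ be a log resolution of $\{x_1=0\}+f^*o$ that is an isomorphism over the generic point of $\Gamma$. Put $g=f\pi$, $P=\pi^*L$ and $F=g^*o$. Let $S$ be the strict transform of the component of $\{x_1=0\}$ containing $\Gamma$, and regard $\Gamma$ as a curve on $S$. The divisors of $x_1$ on $W$ and of $x_0$ on $S$ give
$$P\sim e_1F+S+Z,\qquad P|_S\sim(e_0+\delta)F|_S+\Gamma+Z'.$$
Here $\sim$ means that the difference is principal, and $Z,Z'$ are effective $\bQ$-divisors not containing $\Gamma$. The term $\delta F|_S$ appears because, if $\delta=\frac12$, the regular section $q/t$ restricts on $S$ to a unit times $x_0^2/t$.

Put $P'=(m-3)P|_S+\delta F|_S$. Both $P$ and $P'$ are nef and big over $\bP^1$. By relative Kawamata--Viehweg vanishing, the maps
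\begin{align*}
g_*\cO_W(K_{W/\bP^1}+S+\lceil(m-2)P\rceil)&\to g_*\cO_S(K_{S/\bP^1}+\lceil(m-2)P\rceil|_S),\\
g_*\cO_S(K_{S/\bP^1}+\Gamma+\lceil P'\rceil)&\to g_*\cO_\Gamma(\lceil P'\rceil)
\end{align*}
are surjective. Since $K_{W/\bP^1}-P$ is effective and exceptional, the source of the first map embeds in $\cR_m(-e_1)$. The source of the second embeds in the target of the first, twisted by $\cO(-e_0)$. Both embeddings come from effective divisors not containing $\Gamma$. Therefore $\deg\cN_m\ge e+(\lceil P'\rceil\cdot\Gamma)\ge e+(m-3)\theta+\delta$.

Since $\deg\cN_m\le\lfloor m\theta\rfloor$, we get $D\ge\delta+\{m\theta\}$ for all $m\ge4$. Suppose that $\delta=\frac12$. If $\theta\in\bZ$, then $D$ is a positive integer. Otherwise we can choose $m$ with $\{m\theta\}\ge\frac12$. In both cases $D\ge1$.
\end{proof}

The two claims and \eqref{basic} prove (1).

Let $\{(b_i,r_i)\}$, with $0<b_i\le r_i/2$, be the basket of a crepant terminal model $Y'\to Y$, and put
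$$\sigma=\sum b_i,\qquad\beta=\sum\frac{b_i(r_i-2b_i)}{2r_i}.$$
A summand of $\beta$ vanishes only for the pair $(1,2)$. A nonzero summand is at least $\frac16$, and it is less than $\frac14$ only if $r_i=2b_i+1$.

By \cite{Kol}, $R^1f_*\omega_Y=0$ and $R^2f_*\omega_Y=\omega_{\bP^1}$, so $\chi(\cO_Y)=3-e$. For $m\ge2$ the sheaf $\cO_Y(mL)$ has no higher direct images, and $\cR_m$ has rank $3+\binom m2$. Since $K_Y^3=L^3-6$, Reid's formula \cite[Corollary 10.3]{Reid} for $m=2,3$ becomes
\begin{align*}
3e+e_y+\ell_2&=\deg\cR_2=\tfrac12L^3+3e+\tfrac14\sigma+\tfrac12\beta,\\
7e+2e_y+\ell_3&=\deg\cR_3=\tfrac52L^3+5e+\tfrac14\sigma+\tfrac52\beta.
\end{align*}
These equations give
\begin{equation}\label{RR}
\sigma=N+5\ell_2-\ell_3,\qquad\gamma=\tfrac12(\ell_3-\ell_2)-\beta.
\end{equation}
In particular, $2L^3\in\bZ$ if $\beta=0$. As $\beta\le\frac12\sigma$, we also obtain
\begin{equation}\label{lower}
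\Delta(f)\ge\ell_3-3\ell_2-\tfrac13N.
\end{equation}
From now on assume that $\Delta(f)<1$.

\smallskip
\emph{Case 1: $\ell_2=\ell_3=0$.} Then $0\le\gamma=-\beta$, so $\beta=\gamma=0$, and $j$ vanishes identically by Claim \ref{volume}. Hence, over each local ring $\cO$ of $\bP^1$, the invariants of $\bigoplus\cR_m$ under the involution $z\mapsto-z$ form a polynomial ring over $\cO$ on generators of degrees $1,1,2$. Since $\bigoplus\cR_m$ is normal, the anti-invariant part is a reflexive module of rank one over this factorial ring. So it is free, with a generator of degree $5$, and $f$ is simple.

\smallskip
\emph{Case 2: $\ell_2=0$ and $\ell_3>0$.} Claim \ref{volume} with $\lambda=\mu=0$ gives $\gamma\ge\frac13$. So $N\le3$, and $\ell_3=1$ by \eqref{lower}. Now \eqref{RR} gives $N=\sigma+1$ and $\beta=\frac12-\gamma\in\{0,\frac16\}$. If $\beta=0$, then $\Delta(f)=\frac16N+\frac12\ge\frac23$. If $\beta=\frac16$, then $\sigma\ge1$, and $(N,\Delta(f))$ is $(2,\frac23)$ or $(3,\frac56)$.

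\smallskip
\emph{Case 3: $\ell_2>0$.} Now $D\ge1$ and $\gamma-\frac12\epsilon\ge\frac12$, so $\Delta(f)\ge\frac56$. This completes the proof of (3).

If $\ell_2\ge2$, then some quadratic monomial $x_0^ax_1^b$ has $j>\lfloor a/2\rfloor$. Claim \ref{volume} with $(\lambda,\mu)=(\frac12,\epsilon)$ gives $\gamma-\frac12\epsilon\ge\frac34$, whence $\Delta(f)>1$. So $\ell_2=1$. We have $\ell_3\ge2$ because $j(x_0^2)=1$. If $\ell_3=2$, then $\frac12\le\gamma=\frac12-\beta$, so $\beta=0$.

Suppose that $\ell_3\ge3$. Then some cubic monomial has $j>\lfloor a/2\rfloor$, and Claim \ref{volume} with $(\lambda,\mu)=(\frac12,0)$ gives $\gamma\ge\frac23$. Hence $N\le1$. Also $\epsilon\ge\frac13(2-N)$ by \eqref{basic}.

If $N\le0$, then $\ell_3=3$ by \eqref{lower}, and
$$1-\beta=\gamma\ge\tfrac12(1+\epsilon)\ge\tfrac16(5-N).$$
So either $\beta=0$, or $\beta=\frac16$, $N=0$ and $\Delta(f)=\frac56$. Both are allowed in (2).

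Let $N=1$. Claim \ref{extension} with $m=4$ gives $j(y^2)\ge\frac12\epsilon>0$. Hence $j(y^2)\ge1$, and $\epsilon\ge\frac12$. The sum of $\lfloor(a+c)/2\rfloor$ over the cubic monomials is $3$. So if $\ell_3\ge4$, Claim \ref{volume} with $\lambda=\mu=\frac12$ gives $\gamma\ge\frac{11}{12}$, whence $\Delta(f)>1$. Therefore $\ell_3=3$, $\sigma=3$, and
$$\tfrac34\le\tfrac12(1+\epsilon)\le\gamma=1-\beta<\tfrac56.$$
If $\beta=\frac14$, then $\Delta(f)=\frac{11}{12}$, as in (2). Otherwise $\frac16<\beta<\frac14$, and the basket is $\{(3,7)\}$ or $\{(1,2),(2,5)\}$. We exclude both.

As $N=1$, the integer $e_y$ is odd, so $\{\theta\}=\frac12(1+\epsilon)\in[\frac34,\gamma]$. For the first basket, $7\theta\in\bZ$ and $\gamma=\frac{11}{14}$, which is impossible. For the second, $10\theta\in\bZ$ and $\gamma=\frac45$, so $\{\theta\}=\frac45$ and $D=\frac75$.

In this last case we work on $Y'$. Near a point of $\Gamma$, let $t$ be a local parameter on $\bP^1$, and let $\Omega$ generate the canonical sheaf of the index one cover. Write the local generators of $\cR_1$ as $x_i=\phi_i\Omega/dt$, and define a holomorphic function $J$ by
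$$d\phi_0\wedge d\phi_1\wedge dt=J\Omega.$$
Since the $\phi_i$ vanish on $\Gamma$, the expressions $(J(\Omega/dt)^3)^{10}$ glue to a nonzero section of $10(3L-f^*\det\cR_1)|_\Gamma$. So the orders of $J$ at the points of $\Gamma$, normalized by $\ord t=1$, add up to $D=\frac75$. The order over $o$ is positive. Indeed, otherwise $\phi_0,\phi_1,t$ would be coordinates at nearby smooth points of the cover, and $t$ could not divide $q(\phi_0,\phi_1)$.

Since $2\theta\notin\bZ$, the curve $\Gamma$ passes through the point $Q$ of index $5$. This is a quotient singularity $\frac15(1,2,3)$, with coordinates $u_1,u_2,u_3$. Give $u_i$ the weight $i$, and take $\Omega=du_1\wedge du_2\wedge du_3$. The coefficient of a section of $L$ then has weight $4$ modulo $5$. Lift $\Gamma$ to an arc $u(s)$ with $t=s^5$. For some integer $\kappa$, all exponents of $s$ in $u_i(s)$ are congruent to $\kappa i$ modulo $5$. Then $\theta\equiv\frac45\kappa$ modulo $\frac12\bZ$, so $\kappa\equiv1\pmod5$. Thus $u_i(s)=c_is^i+\cdots$ for some $c=(c_1,c_2,c_3)\in\bC^3$.

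Let $\psi_0,\psi_1,\psi_2$ be the parts of $\phi_0,\phi_1,t$ of weights $4,4,5$; there are no terms of smaller weight. Then $\psi_0(c)=\psi_1(c)=0$ and $\psi_2(c)=1$. All terms of $J$ have weight at least $7$, so $J$ has order at least $\frac75$ at $Q$. It follows that this order is exactly $\frac75$, that $f(Q)=o$, and that
$$d\psi_0\wedge d\psi_1\wedge d\psi_2\ne0\quad\text{at }c.$$
If $c_1=0$, then $c_2\ne0$ because $\psi_2(c)\ne0$. So $u_2^2$ occurs in neither $\psi_0$ nor $\psi_1$. Both are then divisible by $u_1$, and $d\psi_0\wedge d\psi_1$ vanishes at $c$, a contradiction. Hence $c_1\ne0$.

As $t$ divides $q(\phi_0,\phi_1)$, the polynomial $\psi_2$ divides a product $\psi\psi'$ of two nonzero linear combinations of $\psi_0,\psi_1$. Each of $\psi,\psi'$ has an irreducible factor vanishing at $c$. These factors do not divide $\psi_2$, and they have weight at least $2$ because $c_1\ne0$. So $\psi_2$, of weight $5$, divides a nonzero polynomial of weight at most $4$. This contradiction proves (2).
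\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
Let $e\ge13$ and $0\le N\le6$, with $N\equiv e\pmod3$. Put $e_0=\lceil e/2\rceil$, $e_1=\lfloor e/2\rfloor$ and $e_y=(2e+N)/3$. Consider the $\bP(1,1,2,5)$-bundle over $\bP^1$ whose coordinates $x_0,x_1,y,z$ generate line bundles of degrees $e_0,e_1,e_y,e+e_y$, and in it a hypersurface
\begin{equation}\label{hyp}
z^2=\sum_{a+b+2c=10}\alpha_{abc}(t)\,x_0^ax_1^by^c.
\end{equation}
The coefficient $\alpha_{abc}$ is a section of a line bundle of degree
$$d_{abc}=ae_0+be_1+ce_y-2e-2e_y\ge N+(5-c)\Big(\frac{e-N}3-1\Big).$$
Thus $d_{005}=N$ and all $d_{abc}\ge0$. If $N\le2$, then $d_{abc}\ge3(5-c)$. By adjunction, $L=\cO(1)$ and $L^3=e+\frac12e_y$.

\smallskip
(a) For general coefficients, Bertini's theorem shows that the only singularities are $N$ points $\frac12(1,1,1)$. We get $\Delta(f)=\frac16N$.

\smallskip
(b) Let $N\le2$. In the chart $x_1=1$, give $(t,x_0,y,z)$ the weights $(1,1,3,5)$, respectively $(1,2,3,6)$. Take \eqref{hyp} general among the equations with no term of weight less than $10$, respectively $12$. The origin is the only base point of this system. Let $\rho$ be the weighted blow-up of the origin, with exceptional divisor $E$.

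The surface $E$ is quasi-smooth, since the special member $z^2=ty^3+x_0^{10}+t^{10}$, respectively $z^2=y^4+x_0^6+t^{12}$, is so. Along $E$ the blow-up has one singular point $\frac13(1,2,2)$, respectively two such points and two points $\frac12(1,1,1)$. Hence it is terminal. Its relative canonical divisor is $\rho^*L-E$, and $E^3=\frac23$, respectively $\frac13$.

The divisor $\rho^*L-E$ is ample on $E$. Near the fiber $t=0$, its sections $x_0,tx_1$ and the section $y$ of its double have no common zero outside $E$. So it is relatively nef. Its direct image is $\cO(e_0)\oplus\cO(e_1-1)$. The relative canonical model therefore has invariant $e-1$, and
$$\Delta(f)=\tfrac16N+\tfrac43-E^3=\tfrac16N+\tfrac23,\quad\text{respectively}\quad\tfrac16N+1.$$

\smallskip
(c) Let $N=1$, and let $\alpha_{abc}$ be a general linear combination of the $t^i$ with $3-\frac12(a+c)\le i\le d_{abc}$, negative $i$ being allowed. Then $\alpha_{005}$ is a multiple of $t$, and \eqref{hyp} is smooth over $\bP^1\setminus\{0\}$. The substitution
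$$t=s^2,\quad x_0=s\tilde x_0,\quad y=s\tilde y,\quad z=s^3\tilde z$$
gives a hypersurface $\tilde Y\subset\bA^1_s\times\bP(1,1,2,5)$ whose equation contains $\tilde z^2$, $\tilde x_0^{10}$, $x_1^{10}$ and $s\tilde y^5$. It is quasi-smooth: Bertini's theorem applies away from the $\tilde y$-vertex over $s=0$, and at that vertex the term $s\tilde y^5$ suffices.

We fill in the fiber over $t=0$ by the quotient of $\tilde Y$ under the involution that changes the signs of $s,\tilde x_0,\tilde y,\tilde z$. There are three fixed points. Two lie on $x_1=\tilde y=0$ and give points $\frac12(1,1,1)$. The third is the $\tilde y$-vertex, which gives a point $\frac14(3,1,3)$ with coordinates $\tilde x_0,x_1,\tilde z$. So the quotient is terminal, and the quotient map is \'etale in codimension one. Moreover
$$\frac{dt\wedge dx_0\wedge dx_1\wedge dy}{z}=2\,\frac{ds\wedge d\tilde x_0\wedge dx_1\wedge d\tilde y}{\tilde z}.$$
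Hence over $\bA^1_t$ the algebra $\bigoplus\cR_m$ is the invariant part of the coordinate ring of $\tilde Y$. It follows that $\cR_1=\cO(e_0)\oplus\cO(e_1)$, and that $x_0^ax_1^by^c$ and $x_0^ax_1^by^cz$ are allowed poles of order $\frac12(a+c)+O(1)$ at $t=0$. Counting as in Claim \ref{volume} gives $L^3=e+\frac12e_y+\frac34$, so $\Delta(f)=\frac{11}{12}$.

\smallskip
In all three constructions $f_*\omega_Y$ is globally generated. Taking $e=p+2$ in (a) and (c), and $e=p+3$ in (b), we obtain all the values in Theorem \ref{main}.
\end{proof}

For the last proof we need Kawamata's extension theorem \cite[Theorem A]{Kaw}. Let $V$ be smooth and projective over an affine variety, let $V'\subset V$ be a smooth prime divisor, and let $A$ be a free divisor. Suppose that $K_V+V'+A$ is $\bQ$-linearly equivalent to the sum of an ample $\bQ$-divisor and an effective $\bQ$-divisor not containing $V'$. Then
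\begin{equation}\label{kaw}
H^0(V,m(K_V+V'+A))\to H^0(V',m(K_{V'}+A|_{V'}))
\end{equation}
is surjective for $m\ge2$. Kawamata states this for $A=0$. The general case follows by taking invariants on the double cover branched along a general member of $|2A|$.

\begin{proof}[Proof of Proposition \ref{index}]
Suppose that there are fibrations $f_\nu:Y_\nu\to B_\nu$ as in the statement, and points $p_\nu\in B_\nu$, such that the Cartier index of $K_{Y_\nu}$ along $f_\nu^{-1}(p_\nu)$ tends to infinity. Let $R_\nu$ be the stalk at $p_\nu$ of the relative canonical algebra. We will find one integer $I$ such that, along a subsequence, the Veronese subalgebra $R_\nu^{(I)}$ is generated in degree one. Then $IK$ is Cartier near the fiber over $p_\nu$ on the relative canonical model, and hence on $Y_\nu$. This is a contradiction.

The $5$-canonical models of the generic fibers give $\bC(B_\nu)$-points of a fixed Hilbert scheme of finite type. After passing to a subsequence, they lie in an irreducible subvariety $T$, and each proper closed subset of $T$ contains only finitely many of them. By \cite[Theorem 2.1 and \S\S3--4]{AK}, the family over $T$ is birational to an equidimensional toroidal morphism $\cW\to\cB$ of projective varieties, where $\cB$ is smooth and the boundary of $\cW$ is the preimage of that of $\cB$. For almost all $\nu$ we get a morphism $h_\nu:B_\nu\to\cB$, with image not contained in the boundary, along which $\cW$ pulls back to a birational model of $Y_\nu$.

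Let $n$ be a common multiple of the multiplicities in the pullback of the boundary of $\cB$ to $\cW$. We may assume that all the $h_\nu(p_\nu)$ lie in one affine open set $U$, with \'etale coordinates $b_1,\dots,b_d$ and boundary $b_1\cdots b_k=0$. Passing to a further subsequence and renumbering, we may write
$$\ord_{p_\nu}h_\nu^*b_i=c_i+na_i\qquad(1\le i\le k),$$
where the integers $c_i\ge0$ are independent of $\nu$, the integers $a_i=a_i(\nu)$ tend to infinity for $i\le r$, and $a_i=0$ for $i>r$. Define
$$S=\{b_i=t^{c_i}s_i^n,\ 1\le i\le k\}\subset U\times\bA^1_t\times\bA^r\times\mathbb G_m^{k-r},$$
and put $s_i=b_i$ and $a_i=0$ for $i>k$. Then $S$ is smooth and affine, with \'etale coordinates $t,s_1,\dots,s_d$ and boundary $ts_1\cdots s_r=0$.

The normalization $\cX$ of $\cW\times_\cB S$ is toroidal over $S$. By equidimensionality, a boundary component of $\cX$ not contained in $\{t=0\}$ dominates a component of some $\{s_i=0\}$. By the choice of $n$, it has multiplicity one in the divisor of $s_i$. Thus, on $\{t\ne0\}$, the divisor of $s_1\cdots s_r$ is the reduced boundary of $\cX$.

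Fix a projective toroidal resolution $\cX'\to\cX$. Let $\Theta$ be the sum of its boundary components not contained in $\{t=0\}$, and set
$$R=\bigoplus_{m\ge0}H^0(\cX',m(K_{\cX'}+\Theta)).$$
This algebra does not depend on $\nu$. For each $\nu$, choose a projective toroidal resolution $\cX_\nu\to\cX'$ on which the functions $w_i=s_i/t^{a_i}$ define morphisms to $\bP^1$. Put $A_i=w_i^*(0)$ for $i\le r$ and $A_i=0$ for $i>r$. These divisors are free and supported on the boundary. Let $A=\sum A_i$.

\begin{claim}\label{stable}
For all large $\nu$, one has $R=\bigoplus_{m\ge0}H^0(\cX_\nu,m(K_{\cX_\nu}+A))$ as algebras of rational pluricanonical forms.
\end{claim}

\begin{proof}
Only boundary divisors need to be considered. Let $\omega\in R$ have degree $m$, and let $E$ be a boundary component of $\cX_\nu$. If $\ord_Et>0$, then $E$ has log discrepancy at least $1$ with respect to $(\cX',\Theta)$, so $\omega$ is regular along $E$. Otherwise $E\le A$, and $\omega$ has a pole of order at most $m$ along $E$. This gives one inclusion.

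Conversely, let $\omega$ be a section of $m(K_{\cX_\nu}+A)$. On $\cX\setminus\{t=0\}$ the image of $A$ is the reduced boundary, so $\omega$ is a logarithmic pluricanonical form there. It remains so on every toroidal modification, and hence has poles of order at most $m$ along $\Theta$. If $E$ is one of the finitely many components of $\{t=0\}$ on $\cX'$, then $\ord_Ew_i<0$ for $i\le r$ and large $\nu$. So $E$ does not occur in $A$, and $\omega$ is regular along $E$.
\end{proof}

The free divisor $A$ is $\bQ$-linearly equivalent to a klt boundary, and $K_{\cX_\nu}+A$ is big over $S$. So $R$ is finitely generated over $\cO(S)$ by \cite[Theorem 1.2]{BCHM}. Fix $I\ge2$ such that $R^{(I)}$ is generated in degree one. It remains to show that $R$, after a localization, surjects onto $R_\nu$ in degrees at least $2$. We may replace $B_\nu$ by an \'etale neighborhood of $p_\nu$ for this purpose.

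Let $t$ be a local parameter at $p_\nu$. Extracting $n$-th roots of units, we lift $h_\nu$ to a map into $S$ given by $s_i=t^{a_i}\phi_i$. Here the $\phi_i$ are regular functions on $B_\nu$, and they are units for $i\le k$. Make the \'etale base change $t:B_\nu\to\bA^1$ throughout. The lift becomes a section of $S\to B_\nu$; let $o$ be its point over $p_\nu$. On $\cX_\nu$ consider the divisors
$$D_i=\{w_i=\phi_i\}\sim A_i\qquad(1\le i\le d).$$

Since $\cX_\nu\to S$ is toroidal, the forms
$$d\log t,\ d\log s_1,\dots,d\log s_r,\ ds_{r+1},\dots,ds_d$$
are linearly independent in every fiber of the logarithmic cotangent bundle of $\cX_\nu$. At a point of $D_i$ over $o$, the form $d(w_i-\phi_i)$ has value $\phi_i\,(d\log s_i-a_i\,d\log t)$ in this fiber if $i\le r$, and value $ds_i$ if $i>r$. Hence, after shrinking $S$ to an affine neighborhood of $o$, the $D_i$ and the boundary form a simple normal crossing divisor.

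So each $V_i=D_1\cap\dots\cap D_i$ is smooth and has no component in the boundary. Shrinking $S$ again, we may assume that each $V_i$ is irreducible. Here $V_0=\cX_\nu$, and $V_d$ is a smooth birational model of $Y_\nu$, projective over a neighborhood of $p_\nu$.

On $V_{i-1}$ the divisor $K_{V_{i-1}}+V_i+\sum_{l>i}D_l|_{V_{i-1}}$ is big over $S$, because the general fiber is of general type. Write it, up to $\bQ$-linear equivalence, as ample plus effective. A multiple of $V_i$ in the effective part can be replaced by the same multiple of $A_i|_{V_{i-1}}$, which does not contain $V_i$. Thus \eqref{kaw} applies to $V_i\subset V_{i-1}$ for $i=1,\dots,d$. Composing the restriction maps, we get surjections
$$H^0(\cX_\nu,m(K_{\cX_\nu}+A))\to H^0(V_d,mK_{V_d})\qquad(m\ge2)$$
compatible with multiplication. By Claim \ref{stable} and flat base change, $R_\nu^{(I)}$ is generated in degree one for all large $\nu$.
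\end{proof}

\end{document}
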